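# Sparse graph codes that reach the limits of source/channel coding and binning in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wainwright and Martinian showed that compound LDGM/LDPC codes of bounded degree achieve the capacity, rate-distortion, Wyner-Ziv and Gelfand-Pinsker bounds for binary symmetric problems, under optimal encoding and decoding. We construct compound codes that reach these bounds with a constant number of word operations per symbol. For any $\pi,\rho>0$ with $\pi+2\rho<1$, a single linear code of length $n$ has rate within $n^{-\rho}$ of $1-h(p)$, error probability at most $2^{-n^\pi}$ on the binary symmetric channel with noise $p$, and distortion at most $p+n^{-\rho}$ on every source word. Its degrees are at most three. Its number of edges, its encoding and decoding times and its expected quantization time are at most $Kn$ for an absolute constant $K$. No code, of any complexity, has $\pi+2\rho>1$. We obtain the same exponents in linear time for all finite-alphabet memoryless sources and channels, with or without side information. The best earlier bounds were $O(n\log n)$ with these exponents, and $O(n\log\log n)$ with quasi-polynomially small error.

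**Keywords:** graphical codes; linear-time decoding; polarization; scaling exponent; covering codes; Wyner-Ziv problem; Gelfand-Pinsker problem.

## 1 Introduction

Codes on sparse graphs are attractive because they promise a bounded amount of work per symbol. Wainwright and Martinian [1] proved that sparsity is no obstacle to optimality. A low-density generator matrix (LDGM) code compounded with a low-density parity check (LDPC) code can be optimal for both source and channel coding, with finite degrees, and it can be binned for problems with side information. Their theorems assume optimal encoding and decoding, and they left efficient algorithms open.

Efficiency has to be measured against the gap $\epsilon$ to the Shannon limit. Classical concatenation gives linear time for each fixed $\epsilon$, but its exhaustive searches or tables have size exponential in $1/\epsilon$. This paper shows that the work per symbol can be independent of $\epsilon$ while the block length is only $\epsilon^{-2-o(1)}$.

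### 1.1 Previous work

Hsu and Anastasopoulos [2] achieved the capacity of symmetric channels with bounded graphical complexity under optimal decoding. Kasai recently proved that MacKay-Neal codes do so at prescribed small degrees [3]. He also proved that their spatially coupled versions do so under belief propagation, with vanishing bit error [4]. These theorems concern channel coding, and they do not bound the number of iterations independently of the gap. For lossy compression, the evidence for spatially coupled codes with decimation rests on simulation and the cavity method [5].

The strongest quantitative results come from polar codes [6], which also apply to lossy compression and binning [7]. Their block length is polynomial in $1/\epsilon$ [8, 9], and large random kernels bring the exponent arbitrarily close to two [10, 11, 12]. Wang and Duursma [13] reduced the complexity by pruning the polarization tree. Wang's dissertation [14] combines these ideas and extends them to source coding and network problems. In the resulting trade-off, the work per symbol is about the double logarithm of the inverse error probability. At gap $n^{-\rho}$, with $\rho<1/2$, the comparison is as follows.

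| | Operations | Block error probability |
|---|---|---|
| Random kernels [12, 14] | $O(n\log n)$ | $\exp(-n^\pi)$, for $\pi<1-2\rho$ |
| Pruned random kernels [14] | $O(n\log\log n)$ | $\exp(-(\log n)^\tau)$, for fixed $\tau$ |
| This paper | $O(n)$ | $\exp(-n^\pi)$, for $\pi<1-2\rho$ |

Liu et al. [15] chain polar codes to make one code good for both source and channel coding. Potukuchi and Zhang [16] give explicit linear covering codes whose gap is roughly $1/\log n$.

### 1.2 Our contributions

Theorem 1 strengthens the existence statements of [1, Theorems 1 and 2]. The degrees and the number of edges per bit become absolute constants, the algorithms take linear time, and the distortion guarantee holds for every source word. The channel coding exponents are optimal. Corollaries 1 and 2 extend the side-information results of [1] to all finite alphabets, again in linear time. Our codes are not drawn from the ensemble of [1], and we process them by successive cancellation.

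We use the framework of pruned polarization with random kernels [11–14]. The main new step is to begin with one sparse kernel of logarithmic size, whose posteriors can be tabulated. A potential argument then shows that the rest of the tree has *bounded* average depth. We remove the dependence of the work on the error probability by handling rare events at the leaves. Other borrowed ideas are credited where they are used.

Section 2 collects background, and Section 3 gives the construction and main results. Section 4 treats side information. Section 5 proves the complexity bounds, and Section 6 proves optimality. Section 7 discusses what remains open. Technical lemmas are proved in the appendices.

## 2 Background

### 2.1 Notation and model of computation

Logarithms are to base two, $h$ is the binary entropy function, and $|x|$ is Hamming weight. Matrices are over $\mathbb F_2$. The phrase "for large $n$" allows a threshold that depends on the distributions and exponents under discussion.

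A *step* is one operation of a unit-cost random access machine with $O(\log n)$-bit words. Symbols are read and written one per step, and a randomized algorithm may draw a random word in one step. The description of the code is held in memory. All lookup tables are computed within the stated running times.

An object is *constructible* if a randomized polynomial-time algorithm finds it with probability $1-o(1)$, given the relevant probabilities to $O(\log n)$ significant bits.

### 2.2 Compound codes and circuits

A compound LDGM/LDPC code is a set $\{Gy: Fy=0\}$ with $G$ and $F$ sparse. An *XOR circuit* is a circuit of two-input XOR gates, and its size is the number of gates.

A code of length $n$ that is encoded by an XOR circuit of size $O(n)$ is a compound code with $O(n)$ edges and degrees at most three. To see this, let $y$ list the inputs and gate values, let $F$ express the gate equations, and let $G$ select the outputs. Then replace each variable of degree $d>3$ by a chain of $d$ copies joined by equality checks.

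We use the following theorem of Spielman [17]. There is an absolute $\beta>0$ such that, for every $j$, one can construct a linear encoder $E:\mathbb F_2^j\to\mathbb F_2^M$ with $M=O(j)$. It has an XOR circuit of size $O(j)$, and any $\beta M$ errors can be corrected in $O(j)$ steps.

Consider a binary-input memoryless channel whose two output laws differ. Repeating each bit of Spielman's code a constant number of times makes the bit error probability at most $4^{-1/\beta}$. The block error probability is then at most $2^M4^{-M}\le2^{-j}$. We call this linear code the *tail code*. Its length and running times are $O(j)$, with constants depending on the channel.

We also need an expander code of very high rate, in the style of [18]. The proof is in Appendix A.

**Lemma 1.** *Let $m\le n$ and $L\ge1$ be integers, and put $r=\lceil\sqrt{mL}\log n\rceil$. One can sample a parity check matrix with $m$ columns, at most $16r$ rows and at most $8m$ ones, that has the following property with probability $1-O(\log^{-2}n)$. Every vector of weight at most $L$ is recovered from its syndrome by an algorithm that always halts in $O(m)$ steps.*

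### 2.3 Bit sources and kernels

A *bit source* is a pair $(X,Y)$ with $X\in\mathbb F_2$ and $Y$ finite-valued. We write
$$H=H(X\mid Y),\qquad \sigma=\min\{H,1-H\}.$$
By Pinsker's inequality, the bias $\theta=\mathbb E[(-1)^X\mid Y]$ satisfies
$$\mathbb E\theta^2\le2(1-H).\tag{1}$$

A *kernel* of size $k$ is an invertible $k\times k$ matrix $A$. Take $k$ independent copies of the source and put $U=AX^k$. The $i$th *child* is the bit source with bit $U_i$ and side information $(Y^k,U^{i-1})$. We denote its parameters by $H_i$ and $\sigma_i$. The chain rule gives $\sum_iH_i=kH$, and hence $\sigma_i\le k\sigma$.

A random kernel is *mixing* if, for all $x\ne0$ and $0\le j\le k$,
$$\mathbb P[(Ax)_1=\dots=(Ax)_j=0]\le(1+2^{1-k/2})\,2^{-j}.\tag{2}$$
A uniformly random kernel is mixing. The next lemma, proved in Appendix B, is an invertible version of the linear-size hash functions of [19, 20].

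**Lemma 2.** *For even $k$, one can sample a mixing kernel $A$ such that $A$ and $A^{-1}$ have XOR circuits of size $O(k)$.*

## 3 Optimality of linear-time constructions

### 3.1 Tree construction

Fix $\gamma>0$ and a bit source in which $Y$ takes at most $q$ values. Set
$$\delta=n^{-7},\qquad t_0=\lceil\sqrt{\log n}\rceil,\qquad\alpha=\min\{\gamma/14,\,1/20\}.$$
Let $\ell$ be the largest even integer with $(2q)^\ell\le\sqrt n$. Let $k_0=k(1/20)$ and $k_1=k(\alpha)$ be the constants supplied by Lemma 4 below.

Each node $v$ of our tree holds $m_v$ independent copies of a bit source, with parameters $H_v$ and $\sigma_v$. The root holds $n$ copies of $(X,Y)$.

To *split* $v$ with a kernel of size $k$, form $\lfloor m_v/k\rfloor$ groups of $k$ copies and apply the kernel to each group. The $i$th child of $v$ holds the $i$th output of every group. The fewer than $k$ copies left over are called *loose*. Empty children are discarded.

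The kernels of different nodes are independent, and are chosen as follows.

- The root is always split, using a kernel of size $\ell$ from Lemma 2.
- Nodes at depths $1,\dots,t_0$ use uniformly random kernels of size $k_0$.
- Deeper nodes use uniformly random kernels of size $k_1$.

At each non-root node we take an estimate of $H_v$ that is accurate to $\delta/2$. The node is a *low leaf* if the estimate is at most $3\delta/2$, and a *high leaf* if it is at least $1-3\delta/2$. Otherwise it is split. Thus leaves have $\sigma_v\le2\delta$, and split non-root nodes have $\sigma_v>\delta$.

List the leaf bits and loose bits in depth-first order, placing the loose bits of a node after its children. The list equals $TX^n$ for an invertible matrix $T$, and we call its entries *coordinates*.

Let $Q$ consist of the rows of $T$ that belong to high leaves. Given an integer $L\ge1$, let $P$ consist of $Q$, the loose rows, and the checks of Lemma 1 applied to each low leaf.

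### 3.2 Main results

Our first theorem concerns the binary symmetric problems of [1].

**Theorem 1.** *There is an absolute constant $K$ with the following property. Let $p\in(0,1/2)$, and let $\pi,\rho>0$ satisfy $\pi+2\rho<1$. For large $n$ there is a constructible linear code of length $n$, with rate within $n^{-\rho}$ of $1-h(p)$, such that:*

*(a) It is a compound LDGM/LDPC code with degrees at most three and at most $Kn$ edges. It is encoded by an XOR circuit of size at most $Kn$, in at most $Kn$ steps.*

*(b) On the binary symmetric channel with noise $p$, a deterministic decoder using at most $Kn$ steps has block error probability at most $2^{-n^\pi}$.*

*(c) For every $s\in\mathbb F_2^n$, a randomized quantizer finds a message whose codeword is within distance $(p+n^{-\rho})n$ of $s$. It never errs, and its expected number of steps is at most $Kn$.*

Apart from the boundary $\pi+2\rho=1$, the range of exponents in (b) cannot be enlarged. For $0<\rho<1/2$, the least error probability of any code of rate $1-h(p)-n^{-\rho}$ on this channel is $\exp(-\Theta(n^{1-2\rho}))$ [21].

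We derive Theorem 1 from the following result, which holds for every bit source.

**Theorem 2.** *Fix $\gamma>0$ and a bit source whose side information takes at most $q$ values. There is a constant $K$, depending only on $q$, such that the following holds for large $n$. For every integer $L\ge1$, with $\Delta=n^\gamma\sqrt{nL}$, there are constructible matrices $T,Q,P$ as in Section 3.1 such that:*

*(a) The number of rows of $Q$ is within $\Delta$ of $nH$, and $P$ has at most $\Delta$ further rows. The matrices $T$, $T^{-1}$ and $P$ have XOR circuits of size at most $Kn$.*

*(b) A deterministic decoder recovers $X^n$ from $(PX^n,Y^n)$ in $Kn$ steps, except with probability $2^{-L}$.*

*(c) A randomized sampler takes $Y^n$ and an independent uniform target $w$, and outputs $\widetilde X\in\mathbb F_2^n$ in $Kn$ steps. For all $x,y$,*
$$\mathbb P[\widetilde X=x,\,Y^n=y]\le2\,\mathbb P[X^n=x,\,Y^n=y].\tag{3}$$
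*The discrepancy $Q\widetilde X+w$ is nonzero with probability at most $2n^{-2}$. Its weight exceeds $\Delta$ with probability at most $2^{-L}$.*

Inequality (3) lets us treat the sampler's output as i.i.d., at the price of doubling failure probabilities. In all applications we take
$$L=\lceil2n^\pi\rceil,\qquad\gamma=(1-\pi-2\rho)/4.\tag{4}$$
Then $\Delta\ge\max\{L,\sqrt n\}$ and $\Delta\log^3n=o(n^{1-\rho})$.

## 4 Consequences for coding with side information

Let $(U,S,Y)$ be jointly distributed on alphabets of size at most $q$. The encoder observes $S$, the decoder observes $Y$, and $U$ is the auxiliary variable. We assume $H(U\mid S)\ne H(U\mid Y)$. Fix $\pi,\rho>0$ with $\pi+2\rho<1$, and use the parameters (4). In this section, constants in $O(\cdot)$ may depend on the distribution.

### 4.1 Chained code structure

We store the syndrome of one block in the target of another, as in polar chaining constructions (see [22]). Geometrically decreasing block lengths make the termination loss negligible.

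Let $h_-<h_+$ be the two conditional entropies, and put $\lambda=h_-/h_+$. Reserve $n'=\lceil\Delta\log^3n\rceil$ positions. From the others, form blocks of lengths
$$m_j=\lfloor(1-\lambda)\lambda^{j-1}(n-n')\rfloor,\qquad j=1,\dots,J,$$
where $J$ is the last index with $m_j\ge\Delta$. Then $J=O(\log n)$, only $O(n')$ positions lie outside the blocks, and
$$h_+m_1=(h_+-h_-)n-O(n'),\qquad h_+m_{j+1}=h_-m_j+O(1),\qquad h_-m_J=O(\Delta).\tag{5}$$

Write $U$ as $b=\lceil\log q\rceil$ bits. In block $j$, apply Theorem 2 to each bit, with $Y$ and the earlier bits as side information. Stacking the matrices $P$ gives a map $P_j$ with $m_jH(U\mid Y)+O(\Delta)$ outputs. Its decoder recovers the bits in turn, and fails with probability at most $b2^{-L}$.

Do the same with $S$ in place of $Y$, and stack the matrices $Q$. This gives a map $Q_j$ with $m_jH(U\mid S)+O(\Delta)$ outputs. Run the $b$ samplers in turn on the block $S_j$, and call the result $\widetilde U_j$. By induction on the bits, the law of $(\widetilde U_j,S_j)$ is pointwise at most $2^b$ times the i.i.d. law. The discrepancy has weight at most $b\Delta$, except with probability $O(2^{-L})$.

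To *embed* a string in block $j$, the encoder truncates or pads it to the output length of $Q_j$. It adds a fresh uniform dither known to both sides, and uses the sum as the sampler's target. The truncated bits and the positions of the discrepancy are appended to a string called the *remainder*. A decoder that knows $\widetilde U_j$ and the remainder recovers the embedded string by computing $Q_j\widetilde U_j$.

The dither makes each target uniform and independent of the source and of the blocks already processed. In both problems below, $Y_j$ given $(\widetilde U_j,S_j)$ has the prescribed memoryless law. Hence the law of $(\widetilde U_j,S_j,Y_j)$ is also at most $2^b$ times the i.i.d. law.

Fix a function $g(U,S,Y)$ with values in $[0,1]$. Except with probability $O(2^{-L}\log n)$, every block has the following properties.

1. The decoder recovers $\widetilde U_j$ when given $(P_j\widetilde U_j,Y_j)$.
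2. The discrepancy positions fit in a field of $O(\Delta\log n)$ bits.
3. The sum of $g$ over the block is at most $m_j\mathbb Eg+\Delta$.

The third property follows from Hoeffding's inequality, since $\exp(-2\Delta^2/n)\le2^{-L}$. By Markov's inequality, all but an $o(1)$ fraction of the choices of dithers and sampler coins give failure probability at most $2^{-n^\pi-1}$. We fix such a choice, which makes the schemes deterministic.

### 4.2 Source coding with side information

**Problem formulation.** The source and side information $(S,Y)$ are i.i.d. Let $U-S-Y$ be a Markov chain, let $f(U,Y)$ be the reconstruction, and let $d$ be a distortion measure with values in $[0,1]$. Put
$$D=\mathbb E\,d(S,f(U,Y)),\qquad R_{\rm WZ}=I(U;S)-I(U;Y),$$
and assume $R_{\rm WZ}>0$. Here $h_+=H(U\mid Y)$ and $R_{\rm WZ}=h_+-h_-$.

**Step 1: Encoding.** Embed the empty string in block $J$. For $j=J-1,\dots,1$, embed $P_{j+1}\widetilde U_{j+1}$ in block $j$. Transmit $P_1\widetilde U_1$ and the remainder.

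**Step 2: Decoding.** Recover $\widetilde U_1$, extract $P_2\widetilde U_2$, and continue through block $J$. Apply $f$ within the blocks, and output arbitrary symbols elsewhere.

**Corollary 1.** *For large $n$, this scheme has rate at most $R_{\rm WZ}+n^{-\rho}$. Its distortion exceeds $D+n^{-\rho}$ with probability at most $2^{-n^\pi}$. Encoding and decoding take at most $Kn$ steps, where $K$ depends only on $q$.*

*Proof.* By (5), each embedding truncates $O(\Delta)$ bits, so the remainder has $O(\Delta\log^2n)$ bits. The whole transmission therefore has $nR_{\rm WZ}+O(n')$ bits. Taking $g=d(S,f(U,Y))$ bounds the total distortion by $nD+O(n')$, and $n'=o(n^{1-\rho})$. The block lengths sum to at most $n$, and handling the remainder takes $o(n)$ steps. ∎

### 4.3 Channel coding with side information

**Problem formulation.** The channel $W(y\mid x,s)$ has an i.i.d. state $S$, known in advance to the encoder. Let the input be $X=f(U,S)$, and let $c$ be an input cost with values in $[0,1]$. Assume that
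$$R_{\rm GP}=I(U;Y)-I(U;S)>0.$$
Here $h_+=H(U\mid S)$ and $R_{\rm GP}=h_+-h_-$.

Some state $s$ of positive probability has inputs $x,x'$ with $W(\cdot\mid x,s)\ne W(\cdot\mid x',s)$. Otherwise $U-S-Y$ would be a Markov chain, forcing $R_{\rm GP}\le0$. Signal a zero by sending $x$. Signal a one by sending $x'$ in state $s$ and $x$ in all other states. This defines a binary-input channel that supports the tail code.

**Step 1: Encoding.** Embed a uniform message of $\lfloor h_+m_1\rfloor$ bits in block $1$. For $j<J$, embed $P_j\widetilde U_j$ in block $j+1$. Append $P_J\widetilde U_J$ to the remainder. Send $f(\widetilde U_j,S_j)$ in block $j$. Send the remainder, padded to at least $\Delta$ bits, by the tail code in the reserved positions.

**Step 2: Decoding.** Decode the remainder. Recover $\widetilde U_J,\dots,\widetilde U_1$ in that order, and extract the message.

**Corollary 2.** *For large $n$, this scheme has rate at least $R_{\rm GP}-n^{-\rho}$. Except with probability $2^{-n^\pi}$, the message is decoded correctly and the cost per symbol is at most $\mathbb Ec(X)+n^{-\rho}$. Encoding and decoding take at most $Kn$ steps, where $K$ depends only on $q$.*

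*Proof.* By (5), the message has $nR_{\rm GP}-O(n')$ bits and the remainder has $O(\Delta\log^2n)$ bits. The tail code therefore fits in the reserved positions, takes $o(n)$ steps, and fails with probability at most $2^{-L}$. The other claims follow from Section 4.1 with $g=c(f(U,S))$. ∎

Taking $Y$ constant in Corollary 1 gives the rate-distortion function of every discrete memoryless source. Taking $S$ constant in Corollary 2 gives the capacity of every discrete memoryless channel. For the binary problems of [1], a third value of $U$ implements time-sharing, so $q=3$ and the constant is absolute.

## 5 Proof of linear complexity

### 5.1 Effect of one kernel

A mixing kernel polarizes all children outside a window of width about $\sqrt k$. The proof is in Appendix C.

**Lemma 3.** *There are absolute constants $C>0$ and $c\in(0,1)$ such that, for every bit source and every mixing kernel of size $k$,*
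$$\mathbb E\sigma_i\le Ck\,2^{-c(i-kH)^2/k}.$$

To measure the work remaining at a node, define
$$\varphi(\sigma)=\log\frac{\log\delta^{-2}}{\log(1/\max\{\sigma,\delta^2\})}.$$
This is the number of squarings needed to bring $\sigma$ down to $\delta^2$. On $[0,1/2]$ it is nondecreasing and lies between $0$ and $\log(14\log n)$.

**Lemma 4.** *For each $\alpha\in(0,1/20]$ there are constants $k=k(\alpha)$ and $B=B(\alpha)$ with the following property. Apply a uniformly random kernel of size $k$ to any bit source, and let $\sigma'$ be the parameter of a uniformly random child. Then:*

*(a) $\mathbb E(\sigma')^\alpha\le k^{-1/2+5\alpha}\sigma^\alpha$.*

*(b) If $\sigma>\delta$, the potential $\Psi(\sigma)=\varphi(\sigma)+B\sigma^\alpha$ satisfies $\mathbb E\Psi(\sigma')\le\Psi(\sigma)-1/2$.*

Bounds of type (a) underlie [10–12]. Appendix D proves both parts.

### 5.2 Bounded average depth

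**Lemma 5.** *There is a constant $K_1$, depending only on $q$, such that for large $n$ the following hold together with probability at least $1/2$:*
$$\sum_{\substack{v\text{ split}\\\operatorname{depth}(v)\le t_0}}m_v\le K_1n,\qquad\sum_{\substack{v\text{ split}\\\operatorname{depth}(v)>t_0}}m_v\le\frac n{\log^{1/3}n},\qquad\Gamma:=\sum_v\sqrt{m_v}\le n^{1/2+13\alpha}.$$

*Proof.* Extend the tree of sources indefinitely, with independent kernels. Call a non-root node *live* if it and all its non-root ancestors have $\sigma>\delta$. Every split non-root node is live.

Follow a path from the root by choosing children uniformly, and let $\Lambda$ be the number of live nodes on it. Since $m_v$ is at most $n$ times the probability of visiting $v$, the first two sums are controlled by $\Lambda$.

*Step A: the root.* For the $i$th child of the root, put $\eta=|i-\ell H|/\ell$. Suppose that $\eta\ge\ell^{-1/3}$. By Lemma 3 and Markov's inequality, $\sigma_i\le2^{-c\eta^2\ell/2}$ except with probability $C\ell2^{-c\ell^{1/3}/2}$. Since $\ell\ge\log n/(4\log2q)$, this event implies
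$$\varphi(\sigma_i)\le\log\frac{112\log2q}{c}+2\log\frac1\eta.\tag{6}$$

For uniform $i$ and $x\ge\ell^{-1/3}$, we have $\mathbb P[\eta\le x]\le3x$. Thus the last term of (6) contributes $O(1)$ on average. The excluded cases have probability $O(\ell^{-1/3})$, and they contribute $o(1)$ because $\varphi\le\log(14\log n)$. Hence $\mathbb E\varphi(\sigma_i)$ is bounded in terms of $q$ alone.

*Step B: the path.* Sum Lemma 4(b), with parameter $1/20$, over the live nodes on the path at depths $1,\dots,t_0$. Since $\Psi\ge0$,
$$\mathbb E\min\{\Lambda,t_0\}\le2\big(\mathbb E\varphi(\sigma_i)+B(1/20)\big)\le K_0,$$
where $K_0$ depends only on $q$. In particular, $\mathbb P[\Lambda>t_0]\le K_0/t_0$. The same argument at greater depths gives
$$\mathbb E(\Lambda-t_0)_+\le\frac{2K_0}{t_0}\big(\log(14\log n)+B(\alpha)\big)=o(\log^{-1/3}n).$$
By Markov's inequality, the first claim holds with $K_1=1+4K_0$ with probability at least $3/4$. The second holds with probability $1-o(1)$.

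*Step C: the number of nodes.* There are $O(\ell k_0^{t_0})=n^{o(1)}$ nodes of depth at most $t_0+1$. They contribute $n^{1/2+o(1)}$ to $\Gamma$.

By Lemma 4(a), the expected number of live nodes at depth $t_0+1+t$ is at most
$$\ell k_0^{t_0}\,\delta^{-\alpha}\,k_1^{(1/2+5\alpha)t}.$$
The children of each such node contribute at most $k_1\sqrt{nk_1^{-t}}$ to $\Gamma$. Only values of $t$ with $k_1^t\le n$ matter. Summing gives $\mathbb E\Gamma\le n^{1/2+12\alpha+o(1)}$, so the third claim holds with probability $1-o(1)$. ∎

From now on we fix a tree satisfying Lemma 5.

### 5.3 Successive computation of posteriors

When the depth-first traversal reaches a node $v$, condition on $Y^n$ and all earlier coordinates. The bits held by $v$ are then independent, and each has the posterior given by its own side information. This follows by induction down the tree. Indeed, the coordinates under the first $i-1$ children of a node are in bijection with the first $i-1$ outputs of all its groups. Conditioning on them acts on each group separately, and does not affect the loose bits.

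**Lemma 6.** *Suppose that $Y^n$ is given and the coordinates are revealed in order. Along any sequence of positive probability, their successive posteriors can be computed with relative error at most $n^{-10}$. All posteriors of a leaf are available on entering it. The total number of steps is $O(n)$, with a constant depending only on $q$.*

*Proof.* For each copy held by a node, store the two joint probabilities $w(0),w(1)$ of its bit and its observed side information. For the $i$th output of a group, these are
$$w'(u_i)=\sum_{u_{i+1},\dots,u_k}\ \prod_{j=1}^kw_j\big((A^{-1}u)_j\big).\tag{7}$$
After all children have been visited, apply $A^{-1}$ to recover the bits of the node.

At the root, (7) depends only on $(y^\ell,u^i)$. There are at most $2(2q)^\ell\le2\sqrt n$ such arguments, so all values can be tabulated in $o(n)$ steps. Maintaining table indices and applying $A^{-1}$ cost $O(1)$ steps per bit. Any other split node costs $O(k^22^km_v)$ steps. Since $k_0$ is absolute, Lemma 5 bounds the total by $O(K_1n)+o(n)$.

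Use floating-point numbers with relative precision $u=n^{-20}$. Every nonzero joint probability is at least $2^{-n^2}$ for large $n$, so exponents fit in $O(\log n)$ bits. Formula (7) involves only sums and products of nonnegative numbers. It therefore turns an error $e$ in the logarithms into an error at most $ke+O((k+2^k)u)$. The kernel sizes along a path have product at most $n$, and each satisfies $2^k\le\sqrt n$. The accumulated error is at most $n^2u$, and normalizing gives the claim. ∎

## 6 Proof of source and channel coding optimality

We prove Theorem 2 in Sections 6.1 and 6.2, and Theorem 1 in Section 6.3.

### 6.1 Rates and constructibility

Each node has fewer than $\ell$ loose bits, so there are at most $\ell\Gamma$ in all. The successive conditional entropies of the coordinates sum to $nH$. Hence the number of rows of $Q$ is within $\ell\Gamma+2\delta n$ of $nH$.

The low leaves contribute at most $32\Gamma\sqrt L\log n$ rows to $P$. Since $\Gamma\le n^{1/2+13\alpha}$ and $\gamma\ge14\alpha$, the row counts in Theorem 2(a) follow. The circuit bounds follow from Lemmas 1, 2 and 5.

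To construct the tree, estimate $H_v$ by averaging the entropy of the posterior over $n^{15}$ simulated copies, using (7). By Hoeffding's inequality, all estimates are accurate to $\delta/2$ with probability $1-o(1)$. The inequalities of Lemma 5 can be checked directly, so $\log n$ attempts suffice with probability $1-o(1)$.

Nodes of equal depth have equal length. We therefore need only $O(\log n)$ matrices from Lemma 1, and all of them work with probability $1-o(1)$.

### 6.2 Decoding and sampling

A coordinate of a low leaf is *exceptional* if the posterior probability of its actual value is at most $2/3$. A coordinate of a high leaf is *exceptional* if its posterior differs from $1/2$ by more than $n^{-2}$. These are properties of the pair $(x,y)$.

Under the i.i.d. law, the first event has probability at most $2\delta/\log(3/2)\le n^{-3}$. By (1), the second has probability at most $\delta n^4=n^{-3}$. Within a leaf these events are independent, and there are at most $n$ leaves. Therefore
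$$\mathbb P[\text{some coordinate is exceptional}]\le n^{-2},\tag{8}$$
$$\mathbb P[\text{some leaf has more than }L\text{ exceptional coordinates}]\le n\cdot n^{-2(L+1)}\le2^{-L-1}.\tag{9}$$

**The decoder.** As in concatenated polar schemes [23], we correct each leaf before using it. Traverse the tree as in Lemma 6, reading high and loose coordinates from $PX^n$. At a low leaf, guess each bit from its computed posterior, and correct the guesses by Lemma 1. Stop if a posterior is undefined.

If all earlier coordinates are correct, only exceptional coordinates can be guessed wrongly. By induction, the decoder succeeds outside the event in (9). This proves Theorem 2(b).

**The sampler.** We modify the randomized rounding of [7]. Traverse the tree and choose the coordinates as follows.

- At a high coordinate whose computed posterior is within $2n^{-2}$ of $1/2$, copy the corresponding bit of the target.
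- At every other coordinate, sample from the computed posterior. In doing so, round the smaller probability down to a multiple of $2^{-\lceil2\log n\rceil}$.

Apply $T^{-1}$ to obtain $\widetilde X$.

Each target bit is uniform and independent of $Y^n$ and the earlier choices. In both cases, therefore, each value is chosen with conditional probability at most $1+5n^{-2}$ times its true posterior. Since $(1+5n^{-2})^n\le2$, this proves (3).

A discrepancy can occur only at an exceptional coordinate. By (3), the bounds (8) and (9) hold for the sampler with an extra factor of two. Outside the event in (9), the discrepancy has weight at most
$$\sum_{\text{leaves }v}\min\{m_v,L\}\le\Gamma\sqrt L\le\Delta.$$
This completes the proof of Theorem 2. ∎

### 6.3 One code for both problems

Use the parameters (4), and put $n'=\lceil\Delta\log n\rceil$ and $N=n-n'$. Apply Theorem 2 at length $N$ to $X\sim\operatorname{Ber}(p)$ with constant side information.

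**From most source words to all.** For $y\in\mathbb F_2^N$, run the sampler with target $Qy$. Accept its output $e$ if
$$Qe=Qy\quad\text{and}\quad|e|\le pN+\Delta.$$
Let $f(y)$ be the probability of rejection. For uniform $y$, the target $Qy$ is uniform. Theorem 2(c) and Hoeffding's inequality then show that $f$ has mean $\mu=o(1)$.

Let $r=\lceil\log N\rceil$, and let $V$ be a uniformly random $N\times r$ matrix. We claim that, with probability $1-o(1)$,
$$2^{-r}\sum_{z\in\mathbb F_2^r}f(y+Vz)\le\frac12\qquad\text{for every }y.\tag{10}$$

We adapt the potential argument of [24]. Let $V_j$ consist of the first $j$ columns of $V$, and put
$$F_j(y)=2^{\,4\sum_{z\in\mathbb F_2^j}f(y+V_jz)},\qquad\Phi_j=2^{-N}\sum_yF_j(y).$$
Convexity gives $\Phi_0\le1+15\mu$. If $v$ is the next column, then $F_{j+1}(y)=F_j(y)F_j(y+v)$, so $\mathbb E_v\Phi_{j+1}=\Phi_j^2$. By Jensen's inequality,
$$\mathbb E\log\Phi_r\le2^r\log(1+15\mu)=o(2^r).$$
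Since $\Phi_r\ge1$, Markov's inequality gives $\log\Phi_r\le2^r$ with probability $1-o(1)$. In that case $\log F_r(y)\le N+2^r\le2^{r+1}$ for every $y$, which is (10).

**The code.** Parametrize $x\in\ker Q$ by the coordinates of $Tx$ outside the high leaves. Let $P'$ consist of the rows of $P$ that were added to $Q$. Encode the message $(x,z)\in\ker Q\times\mathbb F_2^r$ as
$$\big(x+Vz,\ \operatorname{Tail}(z,P'x)\big).$$
Here the input of the tail code is padded with zeros to at least $\Delta$ bits, and its output is padded to $n'$ bits. This map is linear and injective. The code has dimension $n(1-h(p))+O(n')$, which gives the stated rate.

**Proof of (a).** The map $z\mapsto Vz$ has an XOR circuit of size $N+O(\sqrt N)$: compute all parities of each half of $z$, and then use one gate per output. The remaining maps are covered by Theorem 2(a) and Section 2.2. The encoder thus has size $O(n)$ with an absolute constant, and Section 2.2 gives the compound representation.

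**Proof of (b).** Decode the tail to obtain $z$ and $P'x$. Since $Qx=0$, this determines $Px$. Subtract $Vz$ from the first $N$ received bits to obtain $x+e$, where $e$ is the channel noise. Compute $Pe=P(x+e)+Px$, recover $e$ by Theorem 2(b), and apply $T$ to $x$. The error probability is at most $2^{1-L}\le2^{-n^\pi}$.

**Proof of (c).** Let $y$ be the first $N$ bits of $s$. Draw $z$ uniformly and run the sampler with target $Q(y+Vz)$. Repeat until an output $e$ is accepted. By (10), the expected number of trials is at most two.

The vector $x=y+Vz+e$ lies in $\ker Q$. The codeword of $(x,z)$ differs from $s$ in at most
$$|e|+n'\le pN+\Delta+n'\le(p+n^{-\rho})n$$
positions. This completes the proof of Theorem 1. ∎

## 7 Discussion

We have shown that a constant number of steps per symbol suffices throughout the range $\pi+2\rho<1$. This holds for source coding, channel coding and both forms of binning. Three questions remain.

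The first concerns the model of computation. The linear maps have Boolean circuits of linear size, but the decoder and sampler use word arithmetic and random access to a table of $O(\sqrt n)$ words. If the root uses a kernel of size $k_0$, the same proof gives $O(n\log\log n)$ operations without that table, still with error $2^{-n^\pi}$. We do not know whether decoding is possible with Boolean circuits of linear size.

The second concerns lossy compression of the symmetric Bernoulli source. Our gap $n^{-1/2+o(1)}$ has the optimal exponent for channel coding. For this source, however, exhaustive search attains a gap of order $(\log n)/n$, which our method does not reach.

The third concerns practicality. Our constants and block-length thresholds are large, and each code is designed for a known distribution. The results do not determine whether message passing achieves the rate-distortion bound on the ensembles of [1] or on their spatially coupled versions.

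## Appendix A: Proof of Lemma 1

If $r\ge m$, use the identity matrix. Otherwise $L\le r<m$. Take eight groups of $r$ checks, and join each bit to an independent uniform check in each group.

Expose the edges of a set of $s\le2L$ bits one at a time. Each repeats an earlier endpoint with conditional probability at most $s/r$. A set with at most $6s$ neighbors has at least $2s$ repeats. The probability that such a set exists is at most
$$\sum_{s=1}^{2L}\binom ms2^{8s}\Big(\frac sr\Big)^{2s}\le\sum_{s=1}^{2L}\Big(\frac{256\,e\,ms}{r^2}\Big)^s=O(\log^{-2}n).$$
Assume that none exists. Split the checks into pieces of degree at most $\lceil m/r\rceil$. This leaves at most $16r$ checks and shrinks no neighborhood. Every set of $1\le s\le2L$ bits now has more than $4s$ checks that meet it exactly once.

Start from the zero estimate, and repeatedly flip a bit that has more than four unsatisfied checks. Initially at most $8L$ checks are unsatisfied, and each flip reduces their number. The residual error never reaches weight $2L$, since that would leave more than $8L$ checks unsatisfied. While it is nonzero, some bit can be flipped. The algorithm therefore succeeds within $8L$ flips, and we stop it at that point on every input.

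Initialization costs $O(m)$ steps and each flip costs $O(m/r)$. Since $L\le r$, the total is $O(m)$. ∎

## Appendix B: Proof of Lemma 2

Let $E:\mathbb F_2^{k/2}\to\mathbb F_2^M$ be Spielman's encoder. Take a bounded-degree bipartite expander on two copies of $\{1,\dots,M\}$, in which any two sets of size at least $\beta M$ on opposite sides are joined by an edge. Let the matrix $D$ have independent uniform entries on the edges and zeros elsewhere. Put $R=E^{\mathsf T}DE$.

Reversing the wires of a circuit for $E$ gives one for $E^{\mathsf T}$, so $R$ has an XOR circuit of size $O(k)$. For nonzero $u$ and $x$, the bit
$$u^{\mathsf T}Rx=\sum_{i,j}D_{ij}(Eu)_i(Ex)_j$$
is a nonzero linear form in the random entries, and so is uniform. Hence $Rx$ is uniform for every $x\ne0$.

We obtain invertibility from a Feistel network. With independent copies $R_1,\dots,R_6$ of $R$, define
$$z_{t+1}=z_{t-1}+R_tz_t,\qquad A(z_0,z_1)=(z_6,z_7).$$
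Both $A$ and $A^{-1}$ have circuits of size $O(k)$.

Fix a nonzero input, and put $\varepsilon=2^{-k/2}$. Given the past, $z_{t+1}$ is uniform if $z_t\ne0$, and otherwise equals $z_{t-1}\ne0$. Thus $\mu_t=\max_{v\ne0}\mathbb P[z_t=v]$ satisfies
$$\mu_{t+1}\le\varepsilon+\varepsilon\mu_{t-1}\qquad(t\ge2).$$
It follows that $\mu_3,\mu_4\le2\varepsilon$ and $\mu_5,\mu_6\le\varepsilon(1+2\varepsilon)$.

An output $(u,v)$ has probability at most $\varepsilon\mu_6$ if $u\ne0$, and at most $\varepsilon\mu_5$ if $u=0$. Every output therefore has probability at most $(1+2\varepsilon)2^{-k}$, which implies (2). ∎

## Appendix C: Proof of Lemma 3

Let $\iota=-\log\mathbb P(X^k\mid Y^k)$, which has mean $kH$, and put $\tau=2^{1-k/2}$. For a fixed kernel,
$$\sum_{i>j}H_i=H(X^k\mid U^j,Y^k)=\mathbb E\log\Big(2^\iota\sum_{x:\,(Ax)^j=U^j}\mathbb P(x\mid Y^k)\Big).$$
Separate the term $x=X^k$ and average over $A$. By (2) and Jensen's inequality,
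$$\mathbb E\sum_{i>j}H_i\le2\tau+\mathbb E\log(1+2^{\iota-j}).\tag{11}$$
Adding $j-kH=\mathbb E(j-\iota)$ to both sides gives
$$\mathbb E\sum_{i\le j}(1-H_i)\le2\tau+\mathbb E\log(1+2^{j-\iota}).\tag{12}$$

The variable $\iota$ is a sum of $k$ independent copies of $Z=-\log\mathbb P(X\mid Y)$. We have $Z\ge0$ and $\mathbb P[Z>t]\le2^{1-t}$. Hence there is an absolute $B_0\ge1$ such that, for $|s|\le1/2$,
$$\mathbb E2^{s(Z-H)}\le1+s^2\,\mathbb E\big[(Z-H)^22^{|Z-H|/2}\big]\le2^{B_0s^2}.$$
Also, for $0<s\le1$,
$$\log(1+2^z)\le s^{-1}\log(1+2^{sz})\le(2/s)\,2^{sz}.$$

Let $d=|i-kH|$. The lemma is trivial if $d<1$. Otherwise take $s=d/(2B_0k)$. Use (11) with $j=i-1$ if $i>kH$, and (12) with $j=i$ if $i<kH$. In either case,
$$\mathbb E\sigma_i\le2\tau+8B_0k\,2^{-d^2/(4B_0k)}.$$
Since $d\le k$, the first term is at most the second. This proves the lemma with $c=1/(4B_0)$. ∎

## Appendix D: Proof of Lemma 4

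Throughout, $k$ is sufficiently large in terms of $\alpha$.

**Case 1: $\sigma>k^{-4}$.** At most $3k^{(1+\alpha)/2}$ indices lie within $k^{(1+\alpha)/2}$ of $kH$. Applying Lemma 3 and Jensen's inequality to the others gives
$$\mathbb E(\sigma')^\alpha\le3k^{(-1+\alpha)/2}+(Ck2^{-ck^\alpha})^\alpha\le k^{-1/2+\alpha}\le k^{-1/2+5\alpha}\sigma^\alpha.$$
This proves (a). Since $k^{-1/2+5\alpha}\le1/2$, the expected decrease of $\sigma^\alpha$ is at least $k^{-4\alpha}/2$. If $\sigma>\delta$, then $\varphi$ increases by at most $\log\log(1/\sigma)\le\log(4\log k)$. Thus (b) holds with $B=2k^{4\alpha}(1+\log(4\log k))$.

**Case 2: $\sigma\le k^{-4}$.** Put $j=\lfloor\sqrt k\rfloor$ and $d=\lceil8/\alpha\rceil$. Consider the null space of the first $j$ rows of $A$, and the span of its first $k-j$ rows. Each contains a given nonzero vector with probability at most $2^{-j}$. Both therefore have minimum distance greater than $2d$, except with probability $2(k+1)^{2d}2^{-j}\le1/k$. Assume that they do.

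Suppose first that $H=\sigma$. Guessing each bit from its side information errs with probability at most $\sigma$, and $U^j$ allows us to correct $d$ errors. Hence $X^k$ can be recovered with error probability $p_e\le(k\sigma)^d\le\sigma^{3d/4}$. Fano's inequality and $h(x)\le2\sqrt x$ give
$$\sum_{i>j}H_i\le(k+2)\sqrt{p_e}\le\sigma^{d/4}.$$

Suppose instead that $1-H=\sigma$. Given $Y^k$, the bits are independent, with biases $\theta_1,\dots,\theta_k$. Shannon entropy is at least collision entropy, so Parseval's identity gives
$$\sum_{i\le k-j}(1-H_i)\le\mathbb E\log\Big(1+\sum_{a\ne0}\ \prod_{i:\,a_i=1}\theta_i^2\Big),$$
where $a$ ranges over the span of the first $k-j$ rows. By (1) and $2k\sigma\le\sqrt\sigma$, the right side is at most
$$2\sum_{w>2d}(2k\sigma)^w\le\sigma^{d/4}.$$

In either situation, $\sigma'\le\sigma^{2/\alpha}$ except with probability $(j+1)/k\le2k^{-1/2}$. Moreover, we always have $\sigma'\le k\sigma\le\sigma^{3/4}$. Therefore
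$$\mathbb E(\sigma')^\alpha\le\sigma^2+2k^{-1/2+\alpha}\sigma^\alpha\le k^{-1/2+5\alpha}\sigma^\alpha,$$
which is (a).

If $\sigma>\delta$, then $\varphi(\sigma^2)=\varphi(\sigma)-1$ and $\varphi(\sigma^{3/4})\le\varphi(\sigma)+1$. Hence
$$\mathbb E\varphi(\sigma')\le\varphi(\sigma)-1+4k^{-1/2}\le\varphi(\sigma)-1/2.$$
Together with (a), this proves (b). ∎
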